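\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\S{\mathcal{S}}
\DeclareMathOperator\inv{inv}
\def\eps{\epsilon}
\def\P{\mathbb{P}}
\def\e{\mathbb{E}}

\title{The most and the least avoided consecutive patterns\\ in the Mallows distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the probabilities that a random permutation of length $n$ from the Mallows distribution with parameter $q$ avoids different consecutive patterns of length $m$. By symmetry we may take $q\le1$. For all $m\ge3$, $n$ and $q$, we prove that the most avoided pattern is $m\dots21$ and that the least avoided is either $12\dots m$ or $12\dots(m-2)m(m-1)$. For large $m$, the growth rates of the last two patterns cross exactly once, at $q=1/2+(0.2327\ldots+o(1))/m$. We also show that, for large $m$, the number of inversions ranks the patterns other than $12\dots m$ whenever $1-q\ge(2+\eps)/m^2$, and that the constant $2$ is sharp. Finally, we prove the inequality between $132$ and $231$ conjectured by Crane, DeSalvo and Elizalde, and its analogue for every long pattern and its reversal.
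\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\S_n$ for the set of permutations of $\{1,\dots,n\}$. A permutation $\pi\in\S_n$ has an {\em occurrence} of the pattern $\sigma\in\S_m$ at position $i$ if $\pi_i,\dots,\pi_{i+m-1}$ are in the same relative order as $\sigma_1,\dots,\sigma_m$, and it {\em avoids} $\sigma$ if it has no occurrence. All patterns in this paper are consecutive in this sense. Their study goes back to Elizalde and Noy \cite{EliNoy} and is surveyed in \cite{Elisurvey}.

The {\em Mallows distribution} \cite{Mallows} with parameter $q>0$ gives $\pi\in\S_n$ the probability $q^{\inv(\pi)}/[n]!$, where $\inv(\pi)$ counts the pairs $i<j$ with $\pi_i>\pi_j$, $[k]=1+q+\dots+q^{k-1}$ and $[n]!=[1][2]\cdots[n]$. Let $P_n(\sigma,q)$ be the probability of avoiding $\sigma$. Crane, DeSalvo and Elizalde \cite{CDE} proved that this sequence is submultiplicative, so that it has a {\em growth rate}
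\[\rho(\sigma,q)=\lim_{n\to\infty}P_n(\sigma,q)^{1/n}=\inf_{n\ge1} P_n(\sigma,q)^{1/n}.\]

A basic problem in the subject is to decide which of two patterns is easier to avoid. Three patterns play a special role:
\[\iota_m=12\dots m,\qquad \tau_m=12\dots(m-2)\,m\,(m-1),\qquad \delta_m=m\dots21.\]
For the uniform distribution, $q=1$, Elizalde and Noy \cite{EliNoy} conjectured that the monotone patterns are the most avoided, and Nakamura \cite{Nak} conjectured that $\tau_m$ is the least avoided. Elizalde \cite{EliCMP} proved both statements for large $n$, and Perarnau \cite{Perarnau} found a probabilistic proof of the first. The comparison of two arbitrary patterns is described in \cite{Elisurvey} as wide open.

Much less is known for $q\ne1$. It is shown in \cite{CDE} that $P_n(231,q)\le P_n(321,q)$ for $q\le1$. That paper also gives general bounds on $\rho(\sigma,q)$, approximates it for several patterns, and conjectures that $P_n(132,q)\le P_n(231,q)$ for $q<1$. Generating functions for some patterns appear in \cite{Raw} and Poisson approximations in \cite{CD}, while \cite{BDFKM,Dubach,Pinsky} treat classical patterns in Mallows permutations. The difficulty is that two effects now compete. As in the uniform case, a pattern is easier to avoid when its occurrences tend to overlap. But the expected number of occurrences also depends on the pattern, and either effect can prevail.

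Below we solve the extremal problem for all values of the parameters. Since reversal exchanges $q$ and $1/q$, we assume throughout that $0<q\le1$. Theorems~\ref{thm:most} and~\ref{thm:least} give
\begin{equation}\label{eq:main}
\min\{P_n(\iota_m,q),\,P_n(\tau_m,q)\}\ \le\ P_n(\sigma,q)\ \le\ P_n(\delta_m,q)
\end{equation}
for every $m\ge3$, every $\sigma\in\S_m$ and every $n$. Neither term of the minimum can be dropped, because the least avoided pattern undergoes a phase transition. For large $m$, Theorem~\ref{thm:transition} shows that $\iota_m$ has the smallest growth rate for $q<q_m$ and $\tau_m$ has it for $q>q_m$, where
\[q_m=\frac12+\frac1{4m}\log\Big(6-\prod_{i\ge1}\frac1{1-2^{-i}}\Big)+o\Big(\frac1m\Big).\]

We also compare the patterns between the extremes. If $m$ is large and $1-q\ge(2+\eps)/m^2$, then $1\le\inv(\sigma)<\inv(\sigma')$ implies that $\sigma$ is less avoided than $\sigma'$ (Theorem~\ref{thm:rank}). This fails whenever $1-q\le(2-\eps)/m^2$ (Proposition~\ref{prop:sharp}). The conjecture about $132$ and $231$ is the case $m=3$ of Theorem~\ref{thm:least}, and Theorem~\ref{thm:reversal} extends it to all long patterns.

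\subsection{Preliminaries}

We usually omit $q$ from the notation and write $\iota,\tau,\delta$ for the three patterns of length $m$. We set $P_n(\sigma)=0$ for $n<0$, and
\[F_\sigma(z)=\sum_{n\ge0}P_n(\sigma)z^n,\qquad \omega_\sigma=1/F_\sigma,\qquad \mu(\sigma)=\frac{q^{\inv(\sigma)}}{[m]!}.\]
The reversal $\sigma^r$ and the complement $\sigma^c$ satisfy $P_n(\sigma^r,q)=P_n(\sigma^c,q)=P_n(\sigma,1/q)$, and so $F_{\sigma^{rc}}=F_\sigma$. For $1\le a\le b$ we have
\begin{equation}\label{eq:qint}
q^{(b-a)/2}\,\frac{[a]}{[b]}\le\frac ab\le\frac{[a]}{[b]},\qquad [b]!\ge b!\,q^{b(b-1)/4},\qquad \frac1{[b]}\le1-q+\frac1b .
\end{equation}
These follow because $\sinh(kx)/k$ increases with $k$ for $x>0$, $[k]/k$ does not increase, and $1/[b]=1-q+q^b/[b]$.

For $q<1$ we use the standard construction of Mallows permutations from independent {\em codes} $x_1,x_2,\dots$ with $\P(x_i=k)=(1-q)q^k$ for $k\ge0$; see \cite{GO}. The entry $\pi_i$ is the $(x_i+1)$st smallest positive integer not yet used, so $x_i$ counts the later entries smaller than $\pi_i$. In particular, $\pi_{i+1},\dots,\pi_{i+k}$ all exceed $\pi_i$ if and only if $x_{i+1},\dots,x_{i+k}\ge x_i$. A window of $m$ consecutive entries has pattern $\alpha$ if and only if its codes are
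\begin{equation}\label{eq:lambda}
\lambda_{\alpha_i}+\#\{j>i:\alpha_j<\alpha_i\},\qquad 1\le i\le m,
\end{equation}
for some $0\le\lambda_1\le\dots\le\lambda_m$. Here $\lambda_k$ counts the entries after the window that lie below its $k$th smallest value. Changing $\alpha$, while fixing $\lambda$ and all other codes, merely rearranges the values in the window. Summing over $\lambda$ shows that the pattern of a window has the Mallows distribution, and disjoint windows have independent patterns. These are the consecutive homogeneity and weak dissociation properties of \cite{CDE}. Weak inequalities proved with codes extend to $q=1$ by continuity.

A {\em $k$-cluster} of length $L$ is a permutation $\pi\in\S_L$ with $k$ marked occurrences of $\sigma$ that cover $\pi$, each overlapping the next. Its {\em weight} is $q^{\inv(\pi)}/[L]!$. The cluster method of Goulden and Jackson \cite{GJ}, in the form given in \cite[Section 2]{CDE}, states that $\omega_\sigma$ is $1-z$ plus the sum over all clusters of $(-1)^{k+1}z^L$ times the weight. We use two consequences, also found in \cite[Section 2]{CDE}. First,
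\begin{equation}\label{eq:omegamon}
\omega_\iota(z)=\sum_{j\ge0}\Big(\frac{z^{jm}}{[jm]!}-\frac{z^{jm+1}}{[jm+1]!}\Big).
\end{equation}
Second, suppose that $\sigma$ is {\em non-overlapping}, meaning that two occurrences share at most one entry. Its $k$-clusters have length $L_k=k(m-1)+1$. If $\sigma_1=1$ and $\sigma_m=m-1$, their total weight is $q^{k(\inv(\sigma)-1)}t_k$, where
\begin{equation}\label{eq:omegatau}
t_k=\frac{q^k[L_1]\cdots[L_{k-1}]}{[L_k]!};\qquad\text{in particular}\qquad \omega_\tau(z)=1-z+\sum_{k\ge1}(-1)^{k+1}t_kz^{L_k}.
\end{equation}
Note that
\begin{equation}\label{eq:c}
\frac{t_{k+1}}{t_k}=\frac{q[L_k]}{[L_k+1]\cdots[L_k+m-1]}\le c:=\frac q{[m+2]\cdots[2m-1]}.
\end{equation}

\subsection{Outline}
Section~\ref{sec:method} develops a method for comparing avoidance probabilities at all lengths at once. In Sections~\ref{sec:most} and~\ref{sec:least}, we prove the upper and lower bounds in \eqref{eq:main}. In Section~\ref{sec:compare}, we rank patterns by their number of inversions and compare a pattern with its reversal. In Section~\ref{sec:transition}, we locate the phase transition.

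\section{A comparison method for avoidance probabilities}\label{sec:method}

For power series, $A\preceq B$ means that $B-A$ has nonnegative coefficients.

\begin{lemma}\label{lem:compare}
Let $\sigma,\sigma'\in\S_m$, and suppose that $F_\sigma\Omega\preceq1\preceq F_{\sigma'}\Omega$ for some real power series $\Omega$. Then $P_n(\sigma)\le P_n(\sigma')$ for all $n$. If moreover $\rho(\sigma')>0$ and $F_{\sigma'}\Omega\succeq1+\eps z^mF_{\sigma'}$ for some $\eps>0$, then $\rho(\sigma)<\rho(\sigma')$.
\end{lemma}

\begin{proof}
We have $F_{\sigma'}-F_\sigma=(1-F_\sigma\Omega)F_{\sigma'}+(F_{\sigma'}\Omega-1)F_\sigma\succeq0$. Under the additional hypothesis, the same identity gives $F_{\sigma'}\succeq\eps z^mF_\sigma F_{\sigma'}$, so $F_\sigma(z)$ stays bounded as $z$ increases to $1/\rho(\sigma')$. Since $P_n(\sigma)\ge\rho(\sigma)^n$, the growth rates differ.
\end{proof}

To find $\Omega$, we decompose according to the first occurrence, as Guibas and Odlyzko \cite{GuOd} do for words. Fix $\sigma$ and write $P_n=P_n(\sigma)$ and $\mu=\mu(\sigma)$. For $1\le s<m$, let $T_s$ be the total weight of the $2$-clusters of length $m+s$, and call $s$ a {\em shift} of $\sigma$ if $T_s>0$. The first occurrence ends at position $n\ge1$ with probability $f_n=P_{n-1}-P_n$. Let $R_{n,s}$ be the probability that the first occurrence ends at $n-s$ and another ends at $n$, and let $R_n=\sum_{s=1}^{m-1}R_{n,s}$. By independence of disjoint windows,
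\begin{equation}\label{eq:rec}
f_n+R_n=\mu P_{n-m},\qquad 0\le R_{n,s}\le T_sP_{n-m-s}.
\end{equation}
Consequently
\begin{equation}\label{eq:Omega}
F_\sigma\Omega_\sigma\preceq1,\qquad\text{where}\quad\Omega_\sigma=1-z+\mu z^m-\sum_sT_sz^{m+s}.
\end{equation}

\begin{definition}
A number $w\ge1$ is {\em admissible} for $\sigma$ if $P_{n-1}\le wP_n$ for all $n\ge1$.
\end{definition}

The next lemma is the local lemma bound used in \cite{CDE,Perarnau}. Its hypothesis cannot always be met, but when applying Lemma~\ref{lem:compare} we need it only for the more avoided pattern.

\begin{lemma}\label{lem:ratio}
If $w\ge1$ and $\mu\le(w-1)/w^m$, then $w$ is admissible. In particular, $1+2\mu$ is admissible if $\mu\le1/(4m)$, and this holds whenever $m\ge4$ and $\inv(\sigma)\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec} and induction, $P_n\ge(1-\mu w^{m-1})P_{n-1}\ge P_{n-1}/w$. If $\mu\le1/(4m)$, then $(1+2\mu)^m<2$. For $m\ge4$, the first five coefficients of the polynomial $[m]!$ are at least $1$, $m-1$, $2m-3$, $m+2$ and $4$. Hence
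\[q^{-2}[m]!\ge(q^{-2}+4q^2)+\big((m-1)q^{-1}+(m+2)q\big)+2m-3\ge4+2m+2m-3>4m.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $n>m$. If $\sigma=\delta$, then $f_n\le\mu\frac{[m]}{[m+1]}P_{n-m}$. If $\sigma=\iota$, then $f_n\le\mu\frac{q[m]}{[m+1]}P_{n-m}$.
\end{lemma}

\begin{proof}
The first occurrence of $\delta$ ends at $n$ exactly when two events hold: the first $n-m$ entries avoid $\delta$, and $x_{n-m}\le x_{n-m+1}>\dots>x_n$. Given $x_{n-m}$, these events are independent. The conditional probability of the first is nondecreasing in $x_{n-m}$, and that of the second is nonincreasing. Thus they are negatively correlated, and $f_n\le P_{n-m}(\mu(\delta_m)-\mu(\delta_{m+1}))$, which is the stated bound. The argument for $\iota$ is the same, with the directions reversed.
\end{proof}

In a $2$-cluster of length $m+s$, call the first $s$ entries the {\em head}, the last $s$ the {\em tail}, and the others the {\em overlap}. The following is a weighted version of the bounds on $2$-clusters in \cite{EliCMP,Perarnau}, sharpened for $s=2$.

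\begin{lemma}\label{lem:two}
Let $m\ge4$, let $\sigma$ be non-monotone, and let $s$ be a shift. Let $J$ be the number of inversions $(i,j)$ of $\sigma$ with $i\le s$. Then $s\ge2$, $J\ge1$, and
\[\frac{T_s}{\mu}\le\frac{q^JB_s}{[m+1]\cdots[m+s]},\qquad\text{where } B_2=[2]\ \text{ and }\ B_s=\frac{[2s]!}{[s]!^2}\ \text{ for } s\ge3.\]
In particular, $T_s/\mu\le q/[s]!$ and $T_s/\mu\le(4/[m])^s$.
\end{lemma}

\begin{proof}
The sequence of ascents and descents of $\sigma$ has period $s$ and is not constant. So $s\ge2$, and one of the first $s$ steps is a descent, which gives $J\ge1$. A $2$-cluster is determined by the interleaving of its head and tail. It has $\inv(\sigma)+J$ inversions besides those between head and tail, and summing over all interleavings gives the factor $[2s]!/[s]!^2$.

If $s=2$, then $\pi_i<\pi_{i+2}$ is equivalent to $\pi_{i+2}<\pi_{i+4}$ in the cluster, so the entries in positions of each parity are monotone. Hence a head entry and a tail entry of the same parity are separated in value by an overlap entry. If neither of the two pairs of opposite parity were so separated, we would have $\{\sigma_1,\sigma_2\}=\{\sigma_{m-1},\sigma_m\}$, which is impossible. Thus at most one comparison is free, and it contributes at most $1+q$.
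\end{proof}

\section{The most avoided pattern}\label{sec:most}

\begin{theorem}\label{thm:most}
For every $m\ge3$, $\sigma\in\S_m$, $0<q\le1$ and $n\ge0$, we have $P_n(\sigma,q)\le P_n(\delta_m,q)$.
\end{theorem}

\begin{proof}
If $\iota$ is avoided, then no $m$ consecutive codes are strictly increasing. Reading the codes backwards shows that this event has probability $P_n(\delta)$, which settles $\sigma=\iota$. For $m=3$, what remains is $P_n(132)\le P_n(231)\le P_n(321)$. The second inequality is proved in \cite[Section 6]{CDE}, and the first in Section~\ref{sec:231} below, without using this theorem.

Now let $m\ge4$, let $\sigma$ be non-monotone, and put $j=\binom m2-\inv(\sigma)\ge1$, so that $\mu(\delta)=q^j\mu(\sigma)$. By \eqref{eq:qint}, $\mu(\delta)\le q^3/m!$. Lemma~\ref{lem:ratio} then shows that $w=1+q^3/16$ is admissible for $\delta$, and so is $w=1.01$ if $m\ge5$. For either choice, set
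\[U=\sum_{s=2}^{m-1}u_sw^s,\qquad u_s=\frac{qB_s}{[m+2]\cdots[m+s]}.\]
By Lemma~\ref{lem:compare} and \eqref{eq:Omega}, it suffices to prove $F_\delta\Omega_\sigma\succeq1$. This is clear up to degree $m$. In higher degrees, Lemma~\ref{lem:monotone} reduces it to
\[\sum_sT_sw^s+q^j\mu(\sigma)\frac{[m]}{[m+1]}\le\mu(\sigma).\]
There are $2m-3\ge5$ pairs of positions that involve one of the first two, so $J\ge\max(1,5-j)$ in Lemma~\ref{lem:two}. It is therefore enough that $q^{\max(0,4-j)}U+q^j[m]\le[m+1]$. The left side is convex in $j$ for $1\le j\le4$ and nonincreasing afterwards, so only $j=1$ and $j=4$ matter. These two cases follow from
\begin{equation}\label{eq:U}
q^3U\le1\qquad\text{and}\qquad U\le1+q(1-q^3)[4],
\end{equation}
which we now prove. Since $m\ge s+1$, we have
\begin{equation}\label{eq:us}
u_2\le\frac{q[2]}{[6]},\qquad u_s\le\frac{q[s+1][s+2]}{[s]!\,[2s+1]}\quad(s\ge3).
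\end{equation}

\medskip
\noindent{\bf Case $q\le0.7$.} Take $w=1+q^3/16$, so that $w^2\le1+0.13q^3$. Comparison with a geometric series of ratio $w/[3]$ gives
\[\sum_{k\ge2}\frac{qw^k}{[k]!}\le\frac{w^2[3]}{[2]([2]-q^2/16)}\le\frac{[3]+0.39q^3}{[3]+7q/8}\le1.\]
By \eqref{eq:us}, $u_2\le q$ and $u_s\le q(1+q^3)/[s-1]!$ for $s\ge3$. Hence
\[U\le w^2(1+q+q^3)\le1+q+q^3+0.19q^2.\]
This gives $q^3U<1$. It also gives the second part of \eqref{eq:U}, whose right side is $1+q+q^3+q^2(1-q^3-q^4-q^5)\ge1+q+q^3+0.24q^2$.

\medskip
\noindent{\bf Case $q\ge0.7$.} Here $q^3(1+q^2)[3]\ge1$, which implies $q^{-2}\le1+q(1-q^3)[4]$. So it suffices to show that $q^2U\le1$. If $m=4$, then \eqref{eq:qint} gives $q^2u_2\le\frac13$ and $q^2u_3\le\frac43\cdot\frac12\cdot\frac57=\frac{10}{21}$. With $w\le17/16$ we get $q^2U<0.95$. If $m\ge5$, then \eqref{eq:qint} and $[5]>2.77$ give
\[q^2u_2\le\frac27,\qquad q^2u_3\le\frac{10}{21}\cdot\frac68,\qquad q^2u_4\le\frac54\cdot\frac16\cdot\frac69,\qquad q^2u_s\le\frac65\cdot\frac{2.77^{5-s}}{24}\quad(s\ge5).\]
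With $w=1.01$ we get $q^2U<0.9$.
\end{proof}

\section{The least avoided pattern}\label{sec:least}

\begin{theorem}\label{thm:least}
For every $m\ge3$, $\sigma\in\S_m\setminus\{\iota_m\}$, $0<q\le1$ and $n\ge0$, we have $P_n(\tau_m,q)\le P_n(\sigma,q)$.
\end{theorem}

The proof occupies the three subsections below. The pattern $\delta$ is covered by Theorem~\ref{thm:most}, so we assume that $\sigma$ is non-monotone. We begin with a criterion for certain patterns that tie with $\tau$ at $q=1$. Call $\sigma$ {\em critical} if it is non-overlapping and $\{\sigma_1,\sigma_m\}$ is $\{1,m-1\}$ or $\{2,m\}$.

\begin{lemma}\label{lem:critical}
The $k$-clusters of a critical pattern $\sigma$ have total weight $q^{e_k}t_k$, where
\[e_k=k(\inv(\sigma)-1)+\begin{cases}0,&\sigma_1<\sigma_m,\\ \binom k2(m-1)(m-2),&\sigma_1>\sigma_m.\end{cases}\]
Put $\Delta_k=(1-q^{e_k})t_k$. If $w$ is admissible for $\sigma$ and $w^{m-1}\Delta_{k+1}\le\Delta_k$ for all odd $k$, then $F_\tau\preceq F_\sigma$.
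\end{lemma}

\begin{proof}
If $\sigma_1<\sigma_m$, apply \eqref{eq:omegatau} to $\sigma$ or $\sigma^{rc}$. Otherwise apply the resulting formula to $\sigma^r$ with parameter $1/q$. This gives $e_k=\binom{L_k}2-k\inv(\sigma^r)-(m-1)\binom k2-k$, which simplifies as stated. Now $\omega_\tau-\omega_\sigma=\sum_k(-1)^{k+1}\Delta_kz^{L_k}$. Pairing consecutive terms shows that $F_\sigma(\omega_\tau-\omega_\sigma)\succeq0$, so Lemma~\ref{lem:compare} applies with $\Omega=\omega_\tau$.
\end{proof}

\subsection{Patterns with one inversion}

For these patterns the hypothesis of Lemma~\ref{lem:ratio} can fail for every $w$. We instead replace $\tau$ by $\sigma$ one position at a time. Assume that $q<1$.

Let $\sigma$ be obtained from $\iota$ by exchanging the entries in positions $a+1$ and $a+2$, and put $b=m-2-a$. Passing to $\sigma^{rc}$ if necessary, we may assume that $a\ge b$. If $b=0$ then $\sigma=\tau$, so let $b\ge1$, which forces $m\ge4$. Let $H_i$ be the event that $\pi_1\dots\pi_n$ has no occurrence of $\sigma$ at a position $\le i$ and none of $\tau$ at a position $>i$. We show that $\P(H_{i-1})\le\P(H_i)$ for $1\le i\le n-m+1$. Let $G$ be the intersection of the {\em left event}, that $\sigma$ occurs at no position $<i$, and the {\em right event}, that $\tau$ occurs at no position $>i$. Since $\mu(\sigma)=\mu(\tau)$, we must show that
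\begin{equation}\label{eq:swap}
\P(G\mid\sigma\text{ at }i)\le\P(G\mid\tau\text{ at }i).
\end{equation}

Couple the two conditional distributions by using the same $\lambda$ in \eqref{eq:lambda} for the window at $i$, and the same codes outside it. Suppose that the window has pattern $\tau$ and that an earlier occurrence of $\sigma$ meets it in $t$ entries. These entries increase, so $t\le b+1\le a+1\le m-2$. Rearranging the window into $\sigma$ leaves them unchanged, except that the last one is raised if $t=a+1$. That entry is already the maximum of the occurrence, so the occurrence survives. Thus the left event with $\sigma$ in the window implies the left event with $\tau$ in the window. The latter depends only on $x_1,\dots,x_{i-1}$ and $\lambda_1,\dots,\lambda_{m-2}$.

We may therefore condition on these variables and on $\ell=\lambda_{m-1}$, and compare the right events. Then $\lambda_m=\ell+\Gamma$, where $\Gamma$ is independent and distributed as a code. Let $y_1,\dots,y_N$ be the codes of the $N=n-i-m+1$ entries after the window. Let $g_N(\ell)$ be the probability that these entries avoid $\tau$, begin with the pattern $\tau_{m-1}$, and have $y_1\ge\ell$. With $\tau$ in the window, the right event has probability $P_N(\tau)-g_N(\ell)$, because $\tau$ is non-overlapping.

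With $\sigma$ in the window, an occurrence of $\tau$ can start at either of its last two entries, and these two events are disjoint. An occurrence starts at the second last entry exactly when the codes $\ell+\Gamma,y_1,\dots,y_{m-2}$ give the pattern $\tau_{m-1}$. Since $\ell+\Gamma$ is a code conditioned to be at least $\ell$, the right event has probability at most $P_N(\tau)-\e\,g_N(\ell+\Gamma)-q^{-\ell}g_{N+1}(\ell)$. So \eqref{eq:swap} follows from the two inequalities
\begin{equation}\label{eq:g}
\e\,g_N(\ell+\Gamma)\ge\frac{g_N(\ell)}{[m]},\qquad g_{N+1}(\ell)\ge\Big(1-\frac1{[m]}\Big)g_N(\ell),
\end{equation}
in which we may assume that $N\ge m-1$.

In a sequence that begins with $\tau_{m-1}$, no occurrence of $\tau$ starts before position $m-1$. Adding $k$ to each of $y_1,\dots,y_{m-1}$ therefore creates no occurrence, and $g_N(\ell+k)\ge q^{(m-1)k}g_N(\ell)$. Since $\e\,q^{(m-1)\Gamma}=1/[m]$, the first inequality follows.

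For the second, write $g_N=g_N(\ell)$ and $h_N=1-g_{N+1}/g_N$. Then $h_N=0$ for $N<2m-3$. Otherwise, condition on $y_1,\dots,y_{N-m+2}$, and let $y$ be the last of these. An occurrence of $\tau$ ends at $N+1$ with probability $q^{(m-1)y+1}/[m-1]!$. The next $m-2$ steps are all ascents, which create no occurrence, with probability $q^{(m-2)y}/[m-2]!$. Hence $h_N\le q/[m-1]$, and this is at most $1/[m]$ if $q^{m-1}\le1/2$.

If $q^{m-1}>1/2$, then $q>0.79$, so $[m-1]!\ge m$ and $[m]!\ge em$ for all $m\ge4$. We show by induction that $h_N\le1/m\le1/[m]$. For $N=2m-3$ we have $h_N\le1/[m-1]!$. For larger $N$,
\[g_N-g_{N+1}\le\frac{g_{N+1-m}}{[m]!}\le\frac{(1-1/m)^{1-m}}{em}\,g_N\le\frac{g_N}m.\]
This proves \eqref{eq:g}.

\subsection{Patterns of length at least 4 with two or more inversions}

Write $P_n=P_n(\sigma)$ and $\eps=1-q^{\inv(\sigma)-1}\ge1-q$. We have $\Omega_\tau=1-z+t_1z^m-t_2z^{2m-1}$ and $t_1-\mu(\sigma)=\eps t_1$. By Lemma~\ref{lem:compare}, \eqref{eq:rec} and \eqref{eq:Omega}, it is enough to show that, for $n\ge2m-1$,
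\begin{equation}\label{eq:goal}
\eps t_1P_{n-m}+R_n\ge t_2P_{n-2m+1}.
\end{equation}
Since $\mu(\sigma)\le1/(4m)$, the number $1+0.4/m$ is admissible, so $P_{n-2m+1}\le1.5P_{n-m}$. By \eqref{eq:c}, this proves \eqref{eq:goal} when $1-q\ge1.5c$.

Assume from now on that $1-q<1.5c$. Since $c\le q/([6][7])$, we have $(1-q^6)[7]/q<1.5$. The left side is at least $\frac12\cdot3$ for $q\le0.89$, and at least $0.2649\cdot5.68>1.5$ for $0.89\le q\le0.95$. So $q>0.95$, which gives $c\le6^{4-m}/31$ and $q^m\ge1-m(1-q)\ge0.8$. Also $q^2/[4]!\le1/(24q)<0.044$, so Lemma~\ref{lem:ratio} shows that $w=1.055$ is admissible. With $K=\binom{2m-1}2$, these estimates yield
\begin{equation}\label{eq:near1}
Kcw^{m-1}\le1,\qquad \frac{[2m-1]}{w[m]}\ge\frac{1+0.8\cdot\frac34}{w}>1.5,
\end{equation}
\begin{equation}\label{eq:near2}
\frac{w^2}{[2]}<0.571,\qquad \frac{w^3}{[3]!}<0.212,\qquad \sum_{k\ge3}\frac{w^k}{[k]!}<0.3,\qquad \frac{4w^2}{[7][8]}<0.11,\qquad\frac{[8]}w>6.
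\end{equation}

If $\sigma$ is critical, then $e_k\le e_{k+1}\le Ke_k$. Hence $\Delta_{k+1}\le Kc\Delta_k$, and Lemma~\ref{lem:critical} applies. For the other patterns we prove \eqref{eq:goal} by counting $2$-clusters, as Elizalde \cite{EliCMP} does for $q=1$. Let $s$ be the smallest shift of $\sigma$, and let $N$ be the number of $2$-clusters of length $m+s$.

With probability $T_sP_{n-m-s}$, the last $m+s$ entries form such a cluster and the preceding entries avoid $\sigma$. In that case the first occurrence ends at $n-s$, unless it starts $k$ places before the cluster for some shift $k$. This prescribes the pattern of those $k$ entries, so it has probability at most $T_sP_{n-m-s-k}/[k]!$. Thus
\begin{equation}\label{eq:Rlower}
R_{n,s}\ge(1-\theta)T_sP_{n-m-s},\qquad\theta=\sum_{k=s}^{m-1}\frac{w^k}{[k]!}.
\end{equation}
By \eqref{eq:near1}, the first term of \eqref{eq:goal} is at least $K\eps\,t_2P_{n-2m+1}$, so we may assume that $K\eps<1$. Every $2$-cluster has at most $K$ inversions, and $q^K\ge1-K\eps$. Since $t_2\le[m]/[2m-1]!$, we obtain
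\[R_n\ge(1-K\eps)A\,t_2P_{n-2m+1},\qquad A=\frac{N(1-\theta)[2m-1]!}{[m]\,[m+s]!\;w^{m-1-s}}.\]
It remains to check that $A\ge1$.

\medskip
\noindent{\bf Case $s=m-1$.} Let $\{\sigma_1,\sigma_m\}=\{a,b\}$ with $a<b$. Interleaving the entries below and above the shared entry gives $N=\binom{a+b-2}{a-1}\binom{2m-a-b}{m-b}$. We cannot have $(a,b)=(1,m)$, since $m-2$ would then be a shift. As $\sigma$ is not critical, $N\ge\binom{m+1}2$ if $a=1$ or $b=m$. Otherwise $N\ge(a+b-2)(2m-a-b)\ge3(2m-5)$. In both situations $N\ge2m$, and $A\ge2\cdot0.7$.

\medskip
\noindent{\bf Case $s\le m-2$ and $m\ge5$.} By \eqref{eq:near1} and \eqref{eq:near2}, $A\ge0.7\cdot1.5>1$ if $s\ge3$, and $A\ge0.129\cdot1.5\cdot6>1$ if $s=2$.

\medskip
\noindent{\bf Case $s=2$ and $m=4$.} Up to reversal and complementation, $\sigma$ is $1423$, $2143$, $1324$ or $2413$. Consider the permutations of lengths $6$ and $8$ with occurrences at positions $1,3$ and $1,3,5$, respectively. For the first two patterns there is one of each length. For the other two there are $2$ and $5$, corresponding to the linear extensions of a $2\times2$ and a $2\times3$ grid. Each such permutation of length $6$ extends to the left in at least one way, and hence in at most four. So the term $k=2$ of $\theta$ may be replaced by $4w^2/([7][8])$. Then $\theta<0.322$ and $A\ge0.678\cdot1.5>1$.

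\subsection{The patterns $132$ and $231$}\label{sec:231}

For $m=3$, only $\sigma=231$ remains, up to reverse-complement. It is critical, with $e_k=k^2$. Here $\Delta_2/\Delta_1=q[3]/[5]\le3/5$, and $\Delta_{k+1}/\Delta_k\le\frac{16}9q/[8]\le\frac{16}{27}$ for $k\ge3$. Since $1.29^2<5/3$, Lemma~\ref{lem:critical} applies once we show that $w=1.29$ is admissible.

Let $b_k=q^{k^2}t_k$. Let $\gamma_{n,k}$ be the probability that a $k$-cluster ends at $n$ and begins with the first occurrence of $231$. As in \eqref{eq:rec}, $\gamma_{n,k}+\gamma_{n,k+1}=b_kP_{n-2k-1}$. Since $\gamma_{n,1}=f_n$, we get
\[f_n\le b_1P_{n-3}-b_2P_{n-5}+b_3P_{n-7}.\]
For $n\ge3$, substitute $P_{n-3}=P_{n-2}+f_{n-2}$ and apply the same bound to $f_{n-2}$:
\begin{equation}\label{eq:231}
f_n\le b_1P_{n-2}+(b_1^2-b_2)P_{n-5}-(b_1b_2-b_3)P_{n-7}+b_1b_3P_{n-9}.
\end{equation}
We have
\[b_1\le\frac{\sqrt q}6,\qquad\frac{b_3}{b_1b_2}=\frac{q^3(1+q)}{1+q^3}\cdot\frac{q[5]}{[7]}\le\frac57,\qquad\frac{b_2}{b_1^2}=\frac{q^2[3]^2}{(1+q^2)[5]}\ge0.9q^2,\]
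where the last inequality amounts to $1+11q+12q^2+2q^3\ge8q^4+9q^5+9q^6$. Suppose that $P_{k-1}\le wP_k$ for $k<n$. Since $b_1b_2-b_3\ge\frac25b_3\ge w^2b_1b_3$, the last two terms of \eqref{eq:231} have a nonpositive sum. Therefore
\[f_n\le\Big(\frac{1+q}{12}+0.06\,q(1-0.9q^2)\Big)P_{n-2}\le0.174P_{n-2}\le0.174wP_{n-1}\le\Big(1-\frac1w\Big)P_{n-1}.\]
This completes the induction, and with it the proof of Theorem~\ref{thm:least}.\qed

\section{Comparisons among arbitrary patterns}\label{sec:compare}

For $q<1$, a pattern with fewer inversions has more occurrences on average. We now determine for which $q$ this makes it harder to avoid.

\begin{theorem}\label{thm:rank}
For every $\eps>0$ there is an $m_0$ such that the following holds for $m\ge m_0$ and $0<q\le1-(2+\eps)/m^2$. If $\sigma,\sigma'\in\S_m$ and $1\le\inv(\sigma)<\inv(\sigma')$, then $P_n(\sigma,q)\le P_n(\sigma',q)$ for all $n$, and $\rho(\sigma,q)<\rho(\sigma',q)$.
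\end{theorem}

\begin{proof}
The pattern $\sigma$ is non-monotone. Put $\theta_s=T_s/\mu(\sigma)$, with $T_s$ referring to $\sigma$. By Lemma~\ref{lem:ratio}, $w=1+2\mu(\sigma')$ is admissible for $\sigma'$, and $w-1\le\min(2q^2,1/(2m))$. Since $\mu(\sigma')\le q\mu(\sigma)$, \eqref{eq:rec} gives
\[F_{\sigma'}\Omega_\sigma\succeq1+\mu(\sigma)(1-q-\Theta)z^mF_{\sigma'},\qquad\Theta=\sum_s\theta_sw^s.\]
By Lemma~\ref{lem:compare}, it suffices to prove that $\Theta<1-q$. Fix a small absolute constant $\eta>0$, and then take $m$ large.

\medskip
\noindent{\bf Case $q\le\eta$.} By Lemma~\ref{lem:two}, $\theta_sw^s\le q(1+q)^{1-s}w^s$. The sum of these bounds over all integers $s\ge2$ is at most $w^2/(1-2q)=1+O(\eta)$. We claim that the integers that are not shifts contribute at least $1/12$ to this sum. If $qm\le1$, those with $s\ge m$ contribute at least $(1+q)^{2-m}\ge1/e$.

Suppose that $qm>1$. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $2s$ with periods $s$ and $s+1$ is constant. Applied to the ascents and descents of $\sigma$, it shows that one of $2i$ and $2i+1$ is not a shift, for each $1\le i\le I=\lfloor(m-1)/4\rfloor$. These integers contribute at least
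\[\sum_{i=1}^Iq(1+q)^{-2i}=\frac{1-(1+q)^{-2I}}{2+q}\ge\frac1{12},\]
since $2Iq\ge1/3$. Hence $\Theta\le11/12+O(\eta)<1-q$.

\medskip
\noindent{\bf Case $\eta\le q\le1-\eta$.} If there is only one $2$-cluster of length $m+s$, then $\theta_s\le q/[m]^s$. If there are several, then some head entry and some tail entry are separated by no overlap entry. Every overlap entry forms an inversion with one of these two. The excess of the cluster's inversion number over $\inv(\sigma)$ counts the inversions involving the head, and it also counts those involving the tail. It is therefore at least $(m-s)/2$, and $\theta_s\le4^sq^{(m-s)/2}$.

For each fixed $s$, it follows that $\theta_sw^s\le q(1-q)^s+o(1)$ as $m\to\infty$, uniformly in $\sigma$ and $q$. We also have the summable bound $\theta_sw^s\le2(1+\eta)^{1-s}$. Hence $\Theta\le(1-q)^2+o(1)<1-q$.

\medskip
\noindent{\bf Case $q\ge1-\eta$.} Put $x=1-q$ and $r=1/[m]$, so that $1/m\le r\le x+1/m$. Lemma~\ref{lem:two} gives $\Theta\le2r^2(1+O(r))$. If $x\le m^{-3/2}$, this is at most $(2+o(1))/m^2<x$. Otherwise $\Theta\le3r^2\le6x^2+6/m^2<x$.
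\end{proof}

\begin{proposition}\label{prop:sharp}
Fix $0<\eps<2$. For all large $m$ there are $\sigma,\sigma'\in\S_m$ with $1\le\inv(\sigma)=\inv(\sigma')-1$ such that $\rho(\sigma,q)>\rho(\sigma',q)$ whenever $1-(2-\eps)/m^2\le q\le1$.
\end{proposition}

\begin{proof}
Let $\sigma$ have $1,\dots,\lfloor m/2\rfloor$ in its even positions and the other values in its odd positions, both in increasing order. Obtain $\sigma'$ by exchanging the values $1$ and $2$. In the given range, $[m]\sim m$ and $\mu=\mu(\sigma)=O(1/m!)$, and $w=1+2\mu$ is admissible for both patterns.

The entries of $\sigma'$ in even positions are not monotone, so all its shifts are at least $3$. By \eqref{eq:rec} and Lemma~\ref{lem:two}, it satisfies $f_n\ge q\mu(1-O(m^{-3}))P_{n-1}$ for $n\ge m$.

The pattern $\sigma$ has two $2$-clusters of length $m+2$, because the first entry and the last entry in an even position can be in either order. Each has $\inv(\sigma)+O(m)$ inversions, so $T_2=(2+o(1))\mu/m^2$. Such a cluster can be extended by an occurrence $k$ places to the left in at most $\binom{2k+2}k$ ways. Thus \eqref{eq:Rlower} holds for $s=2$ with $\theta$ replaced by $\sum_{k\ge2}4^{k+1}(w/[m])^k=o(1)$. So $\sigma$ satisfies $f_n\le\mu(1-(2-o(1))/m^2)P_{n-1}$ for $n\ge m+2$. Since $P_n/P_{n-1}=1-f_n/P_{n-1}$, the result follows.
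\end{proof}

For a pattern and its reversal, there is no exceptional range of $q$.

\begin{theorem}\label{thm:reversal}
For all sufficiently large $m$ and all $\sigma\in\S_m$ with $\inv(\sigma)<\inv(\sigma^r)$, we have $P_n(\sigma,q)\le P_n(\sigma^r,q)$ for every $0<q\le1$ and every $n$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:most} and~\ref{thm:rank}, we may assume that $\sigma$ is non-monotone and $q\ge1-3/m^2$. Then $[m]\sim m$ and $\mu=\mu(\sigma)=O(1/m!)$, so $2$ is admissible for $\sigma^r$. Put $D=\inv(\sigma^r)-\inv(\sigma)\ge1$.

Reversal is a bijection between the clusters of $\sigma$ and those of $\sigma^r$. On a cluster of length $L=m+\ell$, it changes the number of inversions by at most $D+\ell L\le(1+\ell L)D$. So the two weights differ by at most $(1+\ell L)(1-q^D)$ times the larger one.

There are at most $2^\ell$ choices for the marked positions. For each choice and either pattern, the total weight is at most $\mu(4/[m])^\ell$ if $\ell<m$, by Lemma~\ref{lem:two}. If $\ell\ge m$, we can select at least $\max(2,1+\lfloor\ell/(2m)\rfloor)$ disjoint marked occurrences, so the total weight is at most $\mu^{1+\ell/(4m)}$. Since $\mu^{1/(4m)}=O(m^{-1/4})$, the cluster method gives
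\[\omega_\sigma-\omega_{\sigma^r}=\mu(1-q^D)z^m\Big(1+\sum_{\ell\ge2}\beta_\ell z^\ell\Big),\qquad\text{with}\quad\sum_{\ell\ge2}|\beta_\ell|2^\ell=O(1/m).\]
Therefore $F_{\sigma^r}(\omega_\sigma-\omega_{\sigma^r})\succeq0$, and Lemma~\ref{lem:compare} applies with $\Omega=\omega_\sigma$.
\end{proof}

\section{The phase transition}\label{sec:transition}

It remains to compare the two candidates in \eqref{eq:main}. For fixed $q<1$ and large $m$, both $1-\rho(\iota)$ and $1-\rho(\tau)$ are asymptotic to $q/[m]!$, and the outcome is decided by exponentially smaller terms. Define
\[\phi=\phi(q)=\prod_{i\ge1}(1-q^i),\qquad H(q)=\frac1{1-q}+\frac q{(1-q)^3}-\frac1{\phi(q)}.\]
Then $H(1/2)=6-1/\phi(1/2)=2.537\ldots$. Since $\phi\ge(1-q)(1-\sum_{i\ge2}q^i)=1-q-q^2$, and $q(1-q)^2<1/4\le1-q-q^2$ for $q\le1/2$, the function $H$ is positive on $(0,1/2]$.

\begin{theorem}\label{thm:transition}
For all sufficiently large $m$, there is a $q_m\in(0,1)$ such that $\rho(\iota_m,q)<\rho(\tau_m,q)$ for $0<q<q_m$ and $\rho(\iota_m,q)>\rho(\tau_m,q)$ for $q_m<q\le1$. Moreover,
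\[q_m=\frac12+\frac{\log H(1/2)+o(1)}{4m}.\]
\end{theorem}

\begin{proof}
We first derive an expansion for $q\le0.6$. Put
\[y=(1-q)z,\qquad Y=y^m,\qquad v=(1-q)(z-1),\qquad\xi=\frac{qy^{m-1}}{1-q},\]
so that $1-y=q-v$. We have $z^n/[n]!=(y^n/\phi)(1+O(q^n))$, and hence $t_kz^{L_k}=(qY/\phi)\xi^{k-1}(1+O(q^m))$ uniformly in $k$. For $|\xi|\le1/2$, \eqref{eq:omegatau} becomes
\begin{equation}\label{eq:tauapprox}
\omega_\tau(z)=-\frac v{1-q}+\frac{qY}\phi\Big(\frac1{1+\xi}+O(q^m)\Big).
\end{equation}
The terms of degrees $m$ and $m+1$ in $\omega_\iota-\omega_\tau$ add up to exactly
\[-\frac{z^m}{[m]!}\Big(v+\frac{yq^{m+1}}{1-q^{m+1}}\Big).\]
If also $1/3\le|y|<1$, then summing the remaining terms of \eqref{eq:omegamon} and \eqref{eq:omegatau} gives
\begin{equation}\label{eq:diff}
\begin{split}
\frac\phi{Y^2}\big(\omega_\iota(z)-\omega_\tau(z)\big)={}&-(1+O(q^m))\frac vY-(1+O(q^m))\frac{yq^{m+1}}Y\\
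&+\frac{q-v}{1-Y}+\frac{q^2}{(1-q)y(1+\xi)}+O(q^m).
\end{split}
\end{equation}
All implied constants are absolute. We use Pringsheim's theorem \cite[Theorem IV.6]{FS}, by which $F_\sigma$ is singular at its radius of convergence $1/\rho(\sigma)\ge1$. Fix a small absolute constant $\eta>0$.

\medskip
\noindent{\bf Case $q\le\eta$.} Here $\phi=1-q+O(q^2)$. At $y=1$, \eqref{eq:tauapprox} gives $\omega_\tau=-q^2+O(q^3)<0$. So $z_\tau=1/\rho(\tau)$ is the smallest positive zero of $\omega_\tau$, and $z_\tau<1/(1-q)$. Let $1\le z\le z_\tau$. Since $\omega_\tau(z)\ge0$ and $\xi\ge qY$, there is an absolute constant $C$ such that
\[0\le v\le qY(1-qY/2+Cq^2).\]
It follows that $v/Y\le q+O(q^3)$ and
\[\frac{q-v}{1-Y}\ge q+\frac{q^2Y(Y/2-Cq)}{1-Y}\ge q-O(q^3),\]
as one sees by treating $Y\ge1/2$ and $Y<1/2$ separately. Also $q^m/Y\le(q/(1-q))^m=O(q^3)$. The right side of \eqref{eq:diff} is therefore at least $q^2-O(q^3)>0$. Thus $\omega_\iota$ is analytic and positive on $[1,z_\tau]$, and $\rho(\iota)<\rho(\tau)$.

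\medskip
\noindent{\bf Case $\eta\le q\le0.6$.} In this case we also allow complex $q$ with $|q-1/2|\le1/m$, for which the same expansions hold. On the disc $|z-1|\le1/m$, both $\omega_\iota$ and $\omega_\tau$ equal $1-z+O((1-\eta)^m)$. By Rouch\'e's theorem each has exactly one zero there, and that zero is exponentially close to $1$. For real $q$ these zeros are $1/\rho(\iota)$ and $1/\rho(\tau)$.

The zero $z_\tau$ of $\omega_\tau$ is analytic in $q$. At $z_\tau$ we have $Y=(1+o(1))(1-q)^m$ and, by \eqref{eq:tauapprox}, $v/Y=q(1-q)/\phi+o(1)$. So \eqref{eq:diff} gives, uniformly in $q$,
\begin{equation}\label{eq:sign}
\frac{\phi\,\omega_\iota(z_\tau)}{q(1-q)Y^2}=H(q)-(1+o(1))\Big(\frac q{1-q}\Big)^m+o(1).
\end{equation}
For real $q$, this has the sign of $\rho(\tau)-\rho(\iota)$. It is negative for $q\ge1/2+1/m$, where the power is at least $e^4$ and $H<12$. It is positive for $q\le1/2-1/m$, since the power is at most $e^{-4}<H(1/2)$ and tends to $0$ away from $1/2$.

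Finally, put $q=1/2+t/m$. On the disc $|t|\le1$, the left side of \eqref{eq:sign} is analytic and converges uniformly to $H(1/2)-e^{4t}$. The only zero of this limit in the disc is the simple zero $\frac14\log H(1/2)$. By Hurwitz's theorem, \eqref{eq:sign} has exactly one zero in the disc for large $m$, and it converges to that value. The change of sign shows that it is real.

\medskip
\noindent{\bf Case $q\ge0.6$.} For large $m$, $w=1+2/[m]!$ is admissible for both patterns. Put $\kappa=q^m/[m+1]$. Lemma~\ref{lem:monotone}, \eqref{eq:rec} and \eqref{eq:c} give
\[1-\rho(\iota)\le t_1(1-\kappa)w^{m-1},\qquad 1-\rho(\tau)\ge t_1(1-cw^{m-1}).\]
Since $q[k]\ge1.4$ for $k\ge6$, both $c$ and $m/[m]!$ are $o(\kappa)$, uniformly in $q$. Hence $\rho(\iota)>\rho(\tau)$.
\end{proof}

\begin{remark}
By reversal, for $q\ge1$ the most avoided pattern is $12\dots m$, and the least avoided changes from $m\dots312$ to $m\dots321$ at $1/q_m$, which tends to $2$. The inequalities \eqref{eq:main} hold for every $m\ge3$, whereas the results of Sections~\ref{sec:compare} and~\ref{sec:transition} are proved only for sufficiently large $m$. In particular, we have not shown that the crossing point is unique for small $m$.
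\end{remark}

\begin{thebibliography}{99}

\bibitem{BDFKM} T. Budzinski, V. Dubach, V. F\'eray, M.S. Kammoun and M. Ma\"ida. (2026). Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations. \texttt{arXiv:2604.23751}.

\bibitem{CD} H. Crane and S. DeSalvo. (2018). Pattern avoidance for random permutations. {\it Discrete Math. Theor. Comput. Sci.} {\bf19}(2), \#13.

\bibitem{CDE} H. Crane, S. DeSalvo and S. Elizalde. (2018). The probability of avoiding consecutive patterns in the Mallows distribution. {\it Random Structures Algorithms} {\bf53}:417--447. Section numbers refer to \texttt{arXiv:1609.01370}.

\bibitem{Dubach} V. Dubach. (2024). Classical patterns in Mallows permutations. \texttt{arXiv:2410.17228}.

\bibitem{EliCMP} S. Elizalde. (2013). The most and the least avoided consecutive patterns. {\it Proc. Lond. Math. Soc.} {\bf106}:957--979.

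\bibitem{Elisurvey} S. Elizalde. (2016). A survey of consecutive patterns in permutations. In {\it Recent Trends in Combinatorics}, Springer.

\bibitem{EliNoy} S. Elizalde and M. Noy. (2003). Consecutive patterns in permutations. {\it Adv. in Appl. Math.} {\bf30}:110--125.

\bibitem{FW} N.J. Fine and H.S. Wilf. (1965). Uniqueness theorems for periodic functions. {\it Proc. Amer. Math. Soc.} {\bf16}:109--114.

\bibitem{FS} P. Flajolet and R. Sedgewick. (2009). {\it Analytic Combinatorics}. Cambridge University Press.

\bibitem{GO} A. Gnedin and G. Olshanski. (2010). $q$-exchangeability via quasi-invariance. {\it Ann. Probab.} {\bf38}:2103--2135.

\bibitem{GJ} I.P. Goulden and D.M. Jackson. (1979). An inversion theorem for cluster decompositions of sequences with distinguished subsequences. {\it J. London Math. Soc.} {\bf20}:567--576.

\bibitem{GuOd} L.J. Guibas and A.M. Odlyzko. (1981). String overlaps, pattern matching, and nontransitive games. {\it J. Combin. Theory Ser. A} {\bf30}:183--208.

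\bibitem{Mallows} C. Mallows. (1957). Non-null ranking models. {\it Biometrika} {\bf44}:114--130.

\bibitem{Nak} B. Nakamura. (2011). Computational approaches to consecutive pattern avoidance in permutations. {\it Pure Math. Appl.} {\bf22}:253--268.

\bibitem{Perarnau} G. Perarnau. (2013). A probabilistic approach to consecutive pattern avoiding in permutations. {\it J. Combin. Theory Ser. A} {\bf120}:998--1011.

\bibitem{Pinsky} R.G. Pinsky. (2021). Permutations avoiding a pattern of length three under Mallows distributions. {\it Random Structures Algorithms} {\bf58}. \texttt{arXiv:1908.01382}.

\bibitem{Raw} D. Rawlings. (2007). The $q$-exponential generating function for permutations by consecutive patterns and inversions. {\it J. Combin. Theory Ser. A} {\bf114}:184--193.

\end{thebibliography}
\end{document}
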